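\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{Exact approximation order and nested balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandi, Ghosh and Nandi showed that, in a proper regular metric space, the set of points approximable to exact order $\psi$ by a well-separated and well-distributed set has the same Hausdorff dimension as the set of all $\psi$-approximable points. We give a short, self-contained proof. Given a cover which is too small, we choose a single nested sequence of balls whose limit is exactly approximable and is not covered. No Cantor set is built, and neither the mass distribution principle nor a covering theorem is used.
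\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the dimension formula for sets of exact approximation order in metric spaces. The problem comes from the real line. For a non-increasing function $\Psi:(0,\infty)\to(0,\infty)$, let $W_\Psi$ consist of the real numbers $x$ with $|x-p/q|<\Psi(q)$ for infinitely many rationals $p/q$, and put
\[
E_\Psi:=W_\Psi\setminus\bigcup_{0<c<1}W_{c\Psi}.
\]
For $\Psi(q)=q^{-\tau}$ with $\tau\ge2$, the Hausdorff dimension $\dim W_\Psi$ is $2/\tau$, by the theorem of Jarn\'ik \cite{Jar1} and Besicovitch \cite{Bes}. Jarn\'ik \cite{Jar2} also found points in $E_\Psi$ whenever $\Psi(q)=o(q^{-2})$. Following a question of Beresnevich, Dickinson and Velani \cite{BDV}, Bugeaud \cite{Bu} determined the size of this set.

\begin{thm}[Bugeaud]\label{Bugeaud}
If $q^2\Psi(q)$ is non-increasing and $\sum_q q\Psi(q)<\infty$, then both $E_\Psi$ and $W_\Psi$ have dimension $2/\tau$, where $\tau=\liminf_{q\to\infty}(-\log\Psi(q)/\log q)$.
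\end{thm}

Bugeaud and Moreira \cite{BM} weakened the hypotheses, and Baker and Ward \cite{BW} gave a quantitative version. Vectors and matrices were treated by Bandi and de Saxc\'e \cite{BdS} and by He, Li and Wang \cite{HLW}. Bandi, Ghosh and Nandi \cite{BGN} moved the problem to metric spaces, with boundaries of hyperbolic spaces in view. Their method was developed by Tan, Tian, Wang and Wu \cite{TTWW}, who computed Hausdorff measures, and by Guo, Hussain, Li and Schleischitz \cite{GHLS}, who studied products. Each of \cite{BGN,TTWW,GHLS,HLW} builds a Cantor set of exactly approximable points and then distributes a mass on it. One may therefore ask:

\begin{center}
\textit{Can the dimension be found by constructing just one exactly approximable point?}
\end{center}

We show that it can, in the generality of \cite{BGN}. The data are a proper metric space $(X,d)$ with more than one point, a countable set $Q\subset X$, a radius function $R:Q\to(0,\infty)$ and a non-decreasing function $\psi:(0,\infty)\to(0,\infty)$. Put
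\begin{gather*}
W_\psi(Q,R):=\{x\in X: d(x,\xi)<\psi(R(\xi))\text{ for infinitely many }\xi\in Q\},\\
E_\psi(Q,R):=W_\psi(Q,R)\setminus\bigcup_{0<c<1}W_{c\psi}(Q,R),
\qquad
\underline\lambda(\psi):=\liminf_{u\to0}\frac{\log\psi(u)}{\log u}.
\end{gather*}
As usual, it is understood that infinitely many solutions can occur only with $R(\xi)\to0$, that is,
\begin{equation}\tag{F}\label{F}
\#\{\xi\in Q: R(\xi)\ge t,\ d(x,\xi)<\psi(R(\xi))\}<\infty\qquad\text{for all }x\in X,\ t>0.
\end{equation}
Here is the main theorem of \cite{BGN}. Its terms are recalled in Definitions \ref{regular} and \ref{WDS}.

\begin{thm}[Bandi--Ghosh--Nandi]\label{main}
Suppose that $X$ carries an $(\alpha,\beta)$-regular measure $\mu$, that $(Q,R)$ is WDS, and that $\sum_{\xi\in Q}\bigl(\psi(R(\xi))/R(\xi)\bigr)^\alpha<\infty$. Then
\[
\dim E_\psi(Q,R)=\dim W_\psi(Q,R)=\frac{\alpha}{\underline\lambda(\psi)}.
\]
\end{thm}

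\subsection{Remarks}
\begin{enumerate}
\item An exactly approximable point has to avoid many of the balls $B(\xi,c\psi(R(\xi)))$. We add the balls of a hypothetical small cover of $E_\psi(Q,R)$ to this list of obstacles, and avoid both kinds at once. The induction carries a single inequality: the obstacles which meet the current ball have small total volume compared with that ball.

\item In this way one use of the pigeonhole principle replaces the Cantor set of \cite{BGN}, the growth conditions on its scales, the estimate of its gaps and the mass distribution argument. We do not need to count approximants scale by scale for the lower bound, as is done in \cite{BGN,TTWW,GHLS}, or to extend well-distribution to open sets. Both bounds are proved below from the definitions. The finer results of \cite{TTWW,GHLS} are not reproved here.

\item Several ingredients are borrowed. Passing to thin annuli, discarding approximants by a volume count, and the use of separation in \eqref{near} come from \cite{BGN}. A ball inside the annulus is used in \cite{BdS,TTWW}. Our good pairs resemble the good cubes of \cite{HLW}, where the obstacles are the approximation cubes only. Bounding dimension from below by escaping from a given cover is a classical device, used for regular systems by Baker and Schmidt \cite{BS}. Keeping a sum of powers of radii small is familiar from potential games \cite{FSU}. What we add is to put the cover and the approximation balls into one sum, which can then be controlled along one sequence of balls.

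\item The two standing conventions are already in force in \cite{BGN}. Properness is assumed in its abstract and lemmas. Condition \eqref{F} is used tacitly, since the construction there controls only those $\xi$ for which $R(\xi)$ is small. This condition is automatic if $X$ or $R$ is bounded, and the theorem is false without it (Remark \ref{remF}).
\end{enumerate}

\section{Preliminaries}

Balls are open, and each ball $B$ comes with a centre and a radius $r(B)>0$. The concentric ball of radius $c\,r(B)$ is written $cB$. The next two definitions are those of \cite{BGN}, with one constant $C\ge1$ serving for both.

\begin{defn}[Regular measure]\label{regular}
Let $\alpha,\beta>0$. A Borel measure $\mu$ is \emph{$(\alpha,\beta)$-regular} if, for $x\in X$ and $0<r\le r'\le\diam X$,
\[
\frac{r^\alpha}{C}\le\mu(B(x,r))\le Cr^\alpha
\qquad\text{and}\qquad
\mu\bigl(\{y: r\le d(x,y)\le r'\}\bigr)\ge\frac{r^\alpha}{C}\Bigl(\frac{r'-r}{r}\Bigr)^\beta.
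\]
\end{defn}

The second condition will only be used to see that annuli are non-empty. If $X$ is bounded, then it is compact and $\mu(X)<\infty$. After enlarging $C$, we may thus use $\mu(B(x,r))\le Cr^\alpha$ for every $r>0$.

\begin{defn}[WDS sets]\label{WDS}
The pair $(Q,R)$ is \emph{WDS} if it has the following two properties.
\begin{enumerate}
\item (Separation.) Distinct $\xi,\eta\in Q$ satisfy $d(\xi,\eta)\ge\min\{R(\xi),R(\eta)\}/C$.
\item (Distribution.) For every ball $B$ and all integers $k\ge k_B$, there is a set $Q_B(k)\subset Q$ of at least $k^\alpha\mu(B)/C$ points $\gamma$, each satisfying
\[
\frac1{Ck}\le R(\gamma)\le\frac Ck\qquad\text{and}\qquad B(\gamma,R(\gamma))\subset B.
\]
\end{enumerate}
\end{defn}

From now on the hypotheses of Theorem \ref{main} hold. We write $\lambda=\underline\lambda(\psi)$, drop $(Q,R)$ from the notation for $W_\psi$ and $E_\psi$, and set
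\[
r_\xi:=\psi(R(\xi)),\qquad D_\xi:=B(\xi,r_\xi),\qquad
\sigma(t):=\sum_{R(\xi)\le t}\Bigl(\frac{r_\xi}{R(\xi)}\Bigr)^\alpha.
\]
The convergence hypothesis gives $\sigma(t)\to0$ as $t\to0$. In particular,
\begin{equation}\label{little}
r_\xi=o(R(\xi))\qquad\text{as }R(\xi)\to0.
\end{equation}

\begin{lem}\label{packing}
If $0<\rho\le r$ and the points of $P\subset B(z,r)$ are at least $2\rho$ apart, then $\#P\le C^2(2r/\rho)^\alpha$.
\end{lem}

\begin{proof}
We may assume $\#P\ge2$, so that $\rho\le\diam X$. The balls $B(p,\rho)$, $p\in P$, are disjoint subsets of $B(z,2r)$. Hence $\#P\cdot\rho^\alpha/C\le C(2r)^\alpha$.
\end{proof}

\begin{lem}\label{scales}
We have $\lambda\ge1$. If $0<s<\alpha/\lambda$, then $k^\alpha\psi\bigl(1/(Ck)\bigr)^s\to\infty$ along some sequence of integers $k\to\infty$.
\end{lem}

\begin{proof}
For small $u>0$ let $k=\lfloor 1/(Cu)\rfloor$, so that $1/(2Ck)\le u\le1/(Ck)$. Taking $\gamma\in Q_B(k)$ for a fixed ball $B$, we get $\psi(u)\le r_\gamma\le R(\gamma)\le2C^2u$ from \eqref{little}. Thus $\lambda\ge1$. If $\lambda<\tau<\alpha/s$, there are arbitrarily small $u$ with $\psi(u)\ge u^\tau$. The corresponding $k$ satisfy $k^\alpha\psi(1/(Ck))^s\ge k^\alpha(2Ck)^{-\tau s}\to\infty$.
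\end{proof}

\subsection{Hausdorff measure}
Only null sets will matter. For $s>0$, a set $A\subset X$ has $\cH^s(A)=0$ exactly when it has countable covers $\cU$ by balls with $\sum_{U\in\cU}r(U)^s$ arbitrarily small. The dimension $\dim A$ is the infimum of these $s$. We read $\alpha/\infty$ as $0$.

\section{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
Since $E_\psi\subset W_\psi$, it is enough to show that $\dim E_\psi\ge\alpha/\lambda\ge\dim W_\psi$.

Suppose that the first inequality fails, so that $\cH^s(E_\psi)=0$ for some $0<s<\alpha/\lambda$. By Lemma \ref{scales}, $s<\alpha$. Fix a ball $B_0$, let $\delta:=1/\bigl(2C^3(16C^2)^\alpha\bigr)$, and cover $E_\psi$ by a countable family $\cU$ of balls with
\begin{equation}\label{cover}
\sum_{U\in\cU}r(U)^s\le\min\{1,\ \delta\mu(B_0)/2\}.
\end{equation}
For $t>0$, let the family of obstacles $\cF_t$ consist of the balls of $\cU$ and the balls $D_\eta$ with $R(\eta)<t$. For a ball $B$ put
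\[
V_t(B):=\sum_{F\in\cF_t,\ F\cap B\ne\emptyset}r(F)^\alpha,
\]
and call the pair $(B,t)$ \emph{good} if $V_t(B)\le\delta\mu(B)$. For $t\le1$ we have $V_t(B_0)\le\sum_{U}r(U)^s+\sigma(t)$, so $(B_0,t_0)$ is good for some small $t_0$.

\medskip
\noindent\textbf{Claim.} \emph{Let $(B,t)$ be good and $0<c<1$. There are a point $\gamma\in Q$ with $t':=R(\gamma)\le t/2$ and a ball $B'$ such that}
\begin{enumerate}[label=\textbf{P.\arabic*}]
\item\label{p1} $\overline{B'}\subset D_\gamma\subset B$;
\item\label{p2} $B'\cap cD_\eta=\emptyset$ \emph{for every $\eta\in Q$ with} $t'\le R(\eta)<t$;
\item\label{p3} $(B',t')$ \emph{is good.}
\end{enumerate}

\smallskip
Let $k$ be a large term of the sequence in Lemma \ref{scales}. Asymptotic notation refers to $k\to\infty$ along this sequence, with $B$, $t$ and $c$ fixed. Put $P:=Q_B(k)$ and $\rho:=1/(4C^2k)$. By \eqref{little}, once $k$ is large, every $\gamma\in P$ satisfies
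\[
r_\gamma\le\rho\le R(\gamma)\le t/2,\qquad\text{and hence}\qquad D_\gamma\subset B.
\]
Separation gives
\begin{equation}\label{sep}
d(\gamma,\eta)\ge4\rho\qquad\text{for }\gamma\in P\text{ and }\eta\in Q\setminus\{\gamma\}\text{ with }R(\eta)\ge1/(Ck).
\end{equation}
In particular the points of $P$ are at least $4\rho$ apart, and $P$ is finite.

\medskip
\noindent\textbf{Step 1: Avoiding the large obstacles.}
Discard $\gamma\in P$ if $D_\gamma$ meets some $F\in\cF_t$ with $r(F)>\rho$. Such an $F$ meets $B$, and $\gamma\in2F$. By Lemma \ref{packing}, each $F$ accounts for at most $C^2(4r(F)/\rho)^\alpha$ points. The number of points discarded is therefore at most
\[
C^2(16C^2k)^\alpha\,V_t(B)\le\frac{k^\alpha\mu(B)}{2C}.
\]
So the set $P'$ of remaining points has $\#P'\ge k^\alpha\mu(B)/(2C)$.

\medskip
\noindent\textbf{Step 2: Choosing $\gamma$.}
A ball $U\in\cU$ which meets some $D_\gamma$ with $\gamma\in P'$ has radius at most $\rho$, so its centre is at distance less than $2\rho$ from $\gamma$. By \eqref{sep}, each $U$ does this for at most one $\gamma\in P'$. By \eqref{cover} and the pigeonhole principle, we can fix $\gamma\in P'$ with
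\[
\sum_{U\in\cU,\ U\cap D_\gamma\ne\emptyset}r(U)^s\le\frac1{\#P'}\le\frac{2C}{k^\alpha\mu(B)}=o(r_\gamma^s).
\]
The last equality holds by the choice of $k$, because $r_\gamma\ge\psi(1/(Ck))$. Put $t':=R(\gamma)$. Since $s<\alpha$, we have $\sum r(U)^\alpha\le\bigl(\sum r(U)^s\bigr)^{\alpha/s}$, so the balls of $\cU$ contribute $o(r_\gamma^\alpha)$ to $V_{t'}(D_\gamma)$.

The other terms of $V_{t'}(D_\gamma)$ come from balls $D_\eta$ which meet $D_\gamma$ and have $R(\eta)<R(\gamma)$. For these, separation and the monotonicity of $\psi$ give
\begin{equation}\label{near}
R(\eta)\le C\,d(\eta,\gamma)<C(r_\eta+r_\gamma)\le2Cr_\gamma.
\end{equation}
Thus $r_\eta\le2Cr_\gamma\cdot r_\eta/R(\eta)$, and these balls contribute at most $(2Cr_\gamma)^\alpha\sigma(C/k)=o(r_\gamma^\alpha)$. Altogether,
\begin{equation}\label{light}
V_{t'}(D_\gamma)=o(r_\gamma^\alpha).
\end{equation}

\medskip
\noindent\textbf{Step 3: Choosing $B'$.}
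Let $\varepsilon:=(1-c)/4$. For large $k$ we have $r_\gamma\le\diam X$, so regularity provides a point $y$ with $(1-3\varepsilon)r_\gamma\le d(y,\gamma)\le(1-2\varepsilon)r_\gamma$. Put $B':=B(y,\varepsilon r_\gamma)$. Then $\overline{B'}\subset D_\gamma\setminus cD_\gamma$, which gives \ref{p1}, and also \ref{p2} for $\eta=\gamma$.

Now let $\eta\ne\gamma$ and $t'\le R(\eta)<t$. If $D_\eta$ met $D_\gamma$, then $r_\eta\le\rho$, because $D_\eta\in\cF_t$ and $\gamma$ was not discarded. This would give $d(\gamma,\eta)<2\rho$, contrary to \eqref{sep}. So \ref{p2} holds.

Finally, $V_{t'}(B')\le V_{t'}(D_\gamma)$ and $\mu(B')\ge\varepsilon^\alpha r_\gamma^\alpha/C$. Hence \eqref{light} gives \ref{p3} for large $k$, and the Claim is proved.

\medskip
\noindent\textbf{Constructing the point.}
Start from $(B_0,t_0)$. For $n\ge1$, apply the Claim to $(B_{n-1},t_{n-1})$ with $c=c_n:=1-2^{-n}$ to obtain $\gamma_n$ and a good pair $(B_n,t_n)$. The numbers $t_n=R(\gamma_n)$ decrease strictly to $0$. Since $X$ is proper and $\overline{B_n}\subset B_{n-1}$, some point $x$ lies in every $B_n$.

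By \ref{p1}, $x\in D_{\gamma_n}$ for all $n$, so $x\in W_\psi$. Given $0<c<1$, choose $m$ with $c_m\ge c$. If $R(\eta)<t_m$, then $t_n\le R(\eta)<t_{n-1}$ for some $n>m$, and \ref{p2} shows that $x\notin cD_\eta$. By \eqref{F}, $x\notin W_{c\psi}$. Hence $x\in E_\psi$, and so $x$ lies in some $U\in\cU$. This ball meets every $B_n$, and therefore
\[
0<r(U)^\alpha\le V_{t_n}(B_n)\le\delta\mu(B_n)\le\delta Cr_{\gamma_n}^\alpha\longrightarrow0.
\]
This contradiction proves that $\dim E_\psi\ge\alpha/\lambda$.

\medskip
\noindent\textbf{The upper bound.}
This is the usual covering argument. Let $s>\alpha/\lambda$, choose $\tau$ with $\alpha/s<\tau<\lambda$, and fix a ball $B=B(z,r)$. For large $j$, consider the $\xi$ with $2^{-j-1}<R(\xi)\le2^{-j}$ for which $D_\xi$ meets $B$. They have $r_\xi\le2^{-j\tau}$, lie in $B(z,r+1)$, and are at least $2^{-j-1}/C$ apart. By Lemma \ref{packing} there are $O(2^{j\alpha})$ of them. By \eqref{F}, for each large $J$ the corresponding balls $D_\xi$ with $j\ge J$ cover $W_\psi\cap B$. Since $\sum_{j\ge J}2^{j(\alpha-\tau s)}\to0$ as $J\to\infty$, we get $\cH^s(W_\psi\cap B)=0$. Countably many balls cover $X$, so $\dim W_\psi\le\alpha/\lambda$.
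\end{proof}

We end with two remarks on the hypotheses. Neither is used above.

\begin{rem}
The proof works under the weaker convergence hypothesis $\sum_{j\ge1}\bigl(2^j\psi(2^{-j})\bigr)^\alpha<\infty$, of the kind used in \cite{TTWW,GHLS}. For the rationals, with $R(p/q)=q^{-2}$, this is the convergence condition of Theorem \ref{Bugeaud}. Indeed, \eqref{little} still holds by monotonicity. Given a ball $B(z,r)$ and a small $t$, consider the $\eta$ with $R(\eta)<\min\{t,2Cr\}$ for which $D_\eta$ meets $B(z,r)$. They lie in $B(z,3Cr)$, so by Lemma \ref{packing} only $O((2^jr)^\alpha)$ of them satisfy $2^{-j-1}<R(\eta)\le2^{-j}$. Hence
\[
\sum_\eta r_\eta^\alpha=O\Bigl(r^\alpha\sum_{2^{-j}<2t}\bigl(2^j\psi(2^{-j})\bigr)^\alpha\Bigr),
\]
with a constant depending only on $C$ and $\alpha$. This replaces the two remaining uses of $\sigma$, in the choice of $t_0$ and after \eqref{near}.
\end{rem}

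\begin{rem}\label{remF}
Convention \eqref{F} excludes only a degenerate case. Suppose that $x\in D_{\xi_n}$ for distinct $\xi_n$ with $R(\xi_n)\ge t$. Separation and Lemma \ref{packing} give $r_{\xi_n}>d(x,\xi_n)\to\infty$, so $X$, $R$ and $\psi$ are all unbounded. Every point of $X$ then lies in $2D_{\xi_n}$ for large $n$. Thus $W_{3\psi}=X$ and $E_{3\psi}=\emptyset$, and the dimension formula fails for $3\psi$, which satisfies the same hypotheses as $\psi$.

The other hypotheses do not rule this case out. In $X=\R$, let $Q$ consist of the reduced fractions $p/q$ with $q\ge2$ and $|p/q|\le q$, together with the integers $\xi_n=2^{3^n}$. Put $R(p/q)=q^{-2}$, $R(\xi_n)=\xi_n^3$ and $\psi(u)=\min\{u^3,\sqrt u\}$. Then $(Q,R)$ is WDS and the series in Theorem \ref{main} converges with $\alpha=1$. However, $r_{\xi_n}=\xi_n^{3/2}$, so $W_{c\psi}=\R$ for every $c>0$.
\end{rem}

\end{document}
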